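\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Pref}{\mathcal P'}
\newcommand{\Loop}{\mathcal P''}
\newcommand{\Pair}{(\Pref,\Loop)}
\newcommand{\Stack}{\mathrm{\Gamma}}
\newcommand{\Bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\str}[1]{\mathrm{eval}(#1)}
\newcommand{\reads}[1]{\xrightarrow{\,#1\,}}
\newcommand{\prints}[1]{\xhookrightarrow{\,#1\,}}
\spnewtheorem*{pidea}{Proof idea}{\itshape}{\rmfamily}

\begin{document}

\title{A Short Proof of the Translation Theorem\\for Unary Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Translation Theorem}
\authorrunning{\quad}
\institute{}
\maketitle

\begin{abstract}
Chistikov and Majumdar proved that deterministic pushdown automata over a
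one-letter alphabet (udpda) can be translated to and from pairs of
straight-line programs with only linear growth in size. The two programs
spell out the preperiod and the period of the language's characteristic
sequence. We give a short, self-contained proof of this theorem, including its
time and space bounds. The hard direction rests on one operation: a rule that
is always followed by a pop is overwritten with the composition of the two.
This deletes one stack symbol from the table of rules and creates at most one
production. Once the operation no longer applies, the machine never pops, so it
behaves like a finite automaton. A udpda of size $m$ yields a pair of size at
most $8m+4$, and a pair of size $m$ yields a three-state udpda of size $3m+3$.
\end{abstract}

\section{Introduction}
\label{s:intro}

A stack lets a small machine count very far. Over a one-letter alphabet this
adds no expressive power, since unary context-free languages are
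regular~\cite{gr}. It does add succinctness: a unary deterministic pushdown
automaton (\emph{udpda}) can be exponentially smaller than every equivalent
finite automaton~\cite{pig}. Efficient algorithms for udpda therefore call for
a description of the language that is as short as the machine but easier to
inspect.

The \emph{translation theorem} of Chistikov and Majumdar~\cite{cm} supplies
one. The characteristic sequence of a udpda has the form $UV^\omega$, where the
words $U$ and $V$ have straight-line programs (\emph{SLPs}) of linear size that
can be found in polynomial time. In the other direction, any two SLPs can be
turned into a udpda of linear size in logarithmic space. This is the main tool
of~\cite{cm}; it gives, for example, a polynomial-time equivalence test for
udpda.

Our contribution is a simpler proof of the whole theorem. The original argument
analyses the computation of the given machine. It separates returning from
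non-returning states, computes exit points and horizontal successors, detects
cycles along the way, and finally rewrites the resulting SLPs to recover the
acceptance bits. We instead \emph{shorten the machine}, one stack symbol at a
time, until its computation contains no pops. There is one kind of step, and its
one invariant is that the output stays the same. The number of stack symbols in
the table of rules bounds both the number of steps and the size of the SLPs.
Table~\ref{table} compares the two proofs.

\begin{table}[t]
\caption{Ingredients of the two proofs.}
\label{table}
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{p{0.22\textwidth}p{0.41\textwidth}p{0.27\textwidth}}
\hline
Task & Proof in~\cite[Section~5]{cm} & This paper\\
\hline
Preparation & normal form with push, pop, and internal states
  & idle loops in place of missing transitions\\
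Acceptance & substitutions on compressed words, with cases for the junctions
  & one extra bit of state\\
Building the SLPs & four rules, five invariants, and a further stage for $\bot$
  & one rule, then the pigeonhole principle\\
Converse & gadgets, fan-out reduction, and gluing of two automata
  & a three-state parser\\
\hline
\end{tabular}
\end{table}

\smallskip\noindent
\textbf{Related work.}
The theorem is due to Chistikov and Majumdar~\cite{cm}, and so is the plan of
compressing a record of the single infinite computation. We know of no other
proof of it. The closest results are those of Pighizzini~\cite{pig}, who
converts udpda into finite automata and into context-free grammars with
linearly many nonterminals, and of Ganty and Guti\'errez~\cite{gg}, who compute
such grammars in polynomial time. Both grammar constructions use the fact that
a state and a stack symbol determine at most one exit state. They generate the
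unary language, rather than its characteristic sequence.

Composing a push with the matching pop is an old idea. It underlies Cook's
simulation of two-way deterministic pushdown automata~\cite{cook} (see also
Gl\"uck~\cite{gluck}), the saturation method~\cite{bem}, and the proof
in~\cite{cm}. Apart from its label, the composed rule that we use is the one
added by the saturation algorithm of Esparza, Hansel, Rossmanith, and
Schwoon~\cite{ehrs}. Adding shortcuts so that pops become unnecessary is also a
known device; see, e.\,g., Baumann et~al.~\cite{bmtz}. The observation made here
is that, for a deterministic machine without input, the composed rule can
\emph{replace} the old one, after which the theorem is a matter of counting
symbols. Our two other ingredients are textbook material~\cite{hu}: the bit that
remembers a visit to a final state comes from the complementation of
deterministic pushdown automata, and the converse translation is the top-down
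simulation of a grammar.

\section{Preliminaries}
\label{s:pre}

The definitions and size measures are those of~\cite{cm}.

\subsubsection*{Pushdown automata.}
A \emph{udpda} $\A$ has a finite set of states $Q$, an initial state $q_0$,
final states $F\subseteq Q$, and a finite stack alphabet $\Stack$ with a bottom
symbol $\bot$. Following~\cite{pig}, we call a pair $q\gamma$ with $q\in Q$ and
$\gamma\in\Stack$ a \emph{mode}. Each mode has at most one \emph{transition}
\[
  q\gamma\reads{\sigma}ps,\qquad
  \sigma\in\{a,\eps\},\quad p\in Q,\quad s\in\Stack^*,\quad |s|\le 2 .
\]
Transitions \emph{preserve the bottom}: if $\gamma=\bot$ then
$s\in(\Stack\setminus\{\bot\})^*\bot$, and otherwise $\bot$ does not occur
in~$s$. (In~\cite{cm} the case $\gamma=s=\bot$ may also be written with
$s=\eps$, with the same meaning.) The \emph{size} of $\A$ is
$|Q|\cdot|\Stack|$, the number of modes.

A \emph{configuration} is a state followed by a stack content from
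$(\Stack\setminus\{\bot\})^*\bot$, with the top on the left. Its mode consists
of the state and the top symbol. The transition above gives a \emph{move} from
each configuration $q\gamma t$ to $pst$; this is a \emph{reading} move if
$\sigma=a$. The \emph{computation} of $\A$ is the unique maximal sequence of
moves from $q_0\bot$. The word $a^n$ belongs to $L(\A)$ iff the computation is
in a final state at some point when it has made exactly $n$ reading moves.

\subsubsection*{Straight-line programs.}
An \emph{SLP} over $\Bin$ is an acyclic context-free grammar with exactly one
production for each nonterminal. As in~\cite{cm}, SLPs are presented and
measured in Chomsky normal form: productions have the form $N\to0$, $N\to1$, or
$N\to AB$, and the \emph{size} is the number of nonterminals. We write $\str N$
for the word derived from $N$, and $\str{\mathcal P}$ for the word derived from
the axiom of an SLP~$\mathcal P$.

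\section{Indicator pairs and the translation theorem}
\label{s:ip}

The \emph{characteristic sequence} of $L\subseteq\{a\}^*$ is
$c_0c_1c_2\ldots\in\Bin^\omega$, where $c_n=1$ iff $a^n\in L$.

\begin{definition}
Two SLPs $\Pref$, $\Loop$ \emph{generate} the sequence
$\str\Pref\cdot\str\Loop^\omega$. If this is the characteristic sequence of $L$,
then $\Pair$ is an \emph{indicator pair} for~$L$. The \emph{size} of the pair is
the total size of the two SLPs.
\end{definition}

\noindent
Here is Theorem~1 of~\cite{cm}, with explicit constants in place of $O(m)$.

\begin{theorem}[translation theorem]
\label{th:ip}
\begin{enumerate}
\item[\textup{(1)}] Given a udpda $\A$ of size $m$, one can compute in polynomial
time an indicator pair for $L(\A)$ of size at most $8m+4$.
\item[\textup{(2)}] Given an indicator pair of size $m$ for a language $L$, one
can compute in logarithmic space a udpda of size $3m+3$ that accepts $L$.
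\end{enumerate}
\end{theorem}

\begin{pidea}
For (2), keep the nonterminals on the stack and expand them from left to right.
For (1), make the automaton print its characteristic sequence. If one of its
rules leads to a mode that pops, merge the two steps into one rule. This
shortens the rule by a symbol, so it can happen only linearly often. Afterwards
the machine never pops, each mode determines the next, and the first repeated
mode closes the loop. \qed
\end{pidea}

\section{Proof of Theorem~\ref{th:ip}}
\label{s:proof}

\subsection{From indicator pairs to udpda}

Let $\Pair$ be an indicator pair of size $m$ for $L$, with axioms $S'$ and $S''$
and with the nonterminals of the two SLPs renamed apart. The stack alphabet of
$\A$ consists of these $m$ nonterminals and $\bot$. The states are $q_0$, $q$,
and $f$, and only $f$ is final. The transitions are
\[
\begin{array}{l@{\qquad}l}
q_0\bot\reads{\eps}qS'\bot \quad\text{and}\quad q\bot\reads{\eps}qS''\bot, &\\
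qN\reads{\eps}qAB & \text{for each production } N\to AB,\\
qN\reads{a}q & \text{for each production } N\to 0,\\
qN\reads{\eps}fN \quad\text{and}\quad fN\reads{a}q
  & \text{for each production } N\to 1.
\end{array}
\]
This is a udpda of size $3(m+1)$. Each production is translated on its own, so
logarithmic space suffices.

Say that a reading move \emph{spells} $1$ if it starts in $f$, and $0$ otherwise.
By induction on the SLP, $\A$ goes from any configuration $qNt$ to $qt$ while
spelling $\str N$. Hence its computation spells $\str{S'}\cdot\str{S''}^\omega$,
the characteristic sequence of $L$. Every visit to $f$ is immediately followed
by a reading move. So $a^n$ is accepted iff reading move number $n$, counted from
$0$, spells $1$. Thus $L(\A)=L$, which proves part~(2).

\subsection{From udpda to indicator pairs}

A \emph{generator} is defined like a udpda, except that it prints instead of
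reading and has no final states. Each mode has exactly one \emph{rule}
\[
  q\gamma\prints{u}ps,\qquad u\in\Bin^*,\quad s\in\Stack^*,
\]
and rules preserve the bottom. The computation is therefore infinite. The
\emph{output} of the generator is the concatenation of the labels $u$ along the
computation, followed by $0^\omega$ if this concatenation is finite. The
\emph{weight} of the generator is the sum of the lengths $|s|$ over all rules.

\begin{lemma}
\label{l:print}
Given a udpda $\A$ of size $m$, one can compute in polynomial time a generator
of weight at most $4m$, with labels in $\{\eps,0,1\}$, whose output is the
characteristic sequence $c_0c_1\ldots$ of $L(\A)$.
\end{lemma}

\begin{proof}
Give each mode $q\gamma$ that has no transition the idle loop
$q\gamma\reads{\eps}q\gamma$. The language is unchanged, and the computation is
now infinite. Cut it after every reading move into \emph{phases}, numbered from
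$0$. Either all phases are finite, or there is a last, infinite one. In both
cases, $c_n=1$ iff phase $n$ exists and one of its moves starts in a final state.

The generator has states $q$ and $\bar q$ for each $q\in Q$, and starts in $q_0$.
A bar records that $1$ has already been printed in the current phase. Each
transition $q\gamma\reads{\sigma}ps$ gives one rule for $q\gamma$ and one for
$\bar q\gamma$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \sigma=\eps & \sigma=a\\
\hline
\text{no bar, } q\notin F
  & q\gamma\prints{\eps}ps & q\gamma\prints{0}ps\\
\text{no bar, } q\in F
  & q\gamma\prints{1}\bar ps & q\gamma\prints{1}ps\\
\text{bar}
  & \bar q\gamma\prints{\eps}\bar ps & \bar q\gamma\prints{\eps}ps
\end{array}
\]
There are $2m$ rules, so the weight is at most $4m$. The generator follows $\A$
move for move and begins each phase without a bar. If $c_n=1$, then phase $n$
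prints $1$ at its first move from a final state, and prints nothing else. If
$c_n=0$, then phase $n$ prints $0$ at its reading move, if it has one, and prints
nothing else. So the generator prints the whole sequence $c_0c_1\ldots$, unless
some phase $n$ is infinite. In that case it prints a finite prefix, and all the
omitted bits are $0$: these are $c_{n+1},c_{n+2},\ldots$, together with $c_n$ if
$c_n=0$. \qed
\end{proof}

\begin{lemma}
\label{l:main}
Given a generator of weight $k$ with labels in $\{\eps,0,1\}$, one can compute in
polynomial time two SLPs, each of size at most $k+2$, that generate its output.
\end{lemma}

\noindent
The two lemmas give an indicator pair of size at most $2(4m+2)$, which is
part~(1). It remains to prove Lemma~\ref{l:main}.

\subsection{Details: proof of Lemma~\ref{l:main}}

\subsubsection*{Contracting rules.}
Call a rule $q\gamma\prints{u}ps$ a \emph{pop} if $s=\eps$. Suppose that some rule
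leads to a mode whose rule is a pop:
\[
  \rho\colon\ q\gamma\prints{u}p\beta s,
  \qquad\qquad
  \rho'\colon\ p\beta\prints{v}r .
\]
Here $\beta\in\Stack$ and $s\in\Stack^*$. A \emph{contraction} replaces $\rho$ by
\[
  q\gamma\prints{uv}rs
\]
and keeps all other rules, including $\rho'$. (The rules $\rho$ and $\rho'$ differ,
because only $\rho'$ is a pop.) Since $\rho'$ preserves the bottom, we have
$\beta\ne\bot$, so the new rule preserves the bottom too.

A contraction does not change the output. Indeed, in the old computation every
use of $\rho$ is immediately followed by a use of $\rho'$:
\[
  q\gamma t\prints{u}p\beta st\prints{v}rst .
\]
Merging each such pair of moves into one move gives the new computation.

A contraction also lowers the weight by exactly one. Perform contractions, in any
order, until none applies. If their number is $d$, then the remaining weight is
$k-d$.

\subsubsection*{Finding the loop.}
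Let $x_0,x_1,\ldots$ be the modes of the successive configurations in the
computation of the resulting generator, and let $u_n$ be the label of the rule
for $x_n$. We claim that \emph{none of these rules is a pop}. This holds for
$x_0=q_0\bot$, because the bottom is preserved. If it holds for $x_n$, then the
rule has the form $x_n\prints{u_n}p\beta s$, and $x_{n+1}=p\beta$. The rule for
$p\beta$ is not a pop, or else a contraction would apply. This proves the claim.

It follows that $x_{n+1}$ can be read off the rule for $x_n$, whatever lies deeper
in the stack. Follow the modes in this way until the first repetition, $x_j=x_i$
with $i<j$. From $x_i$ on, the modes repeat with period $j-i$. Put
\[
  U=u_0\cdots u_{i-1},\qquad V=u_i\cdots u_{j-1},
\]
and reset $V$ to $0$ if it is empty. The output is then $UV^\omega=(UV)V^\omega$,
and both $UV$ and $V$ are nonempty. The modes $x_0,\ldots,x_{j-1}$ are distinct,
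and each of their rules contributes at least one to the remaining weight.
Therefore
\[
  d+j\le k .
\]

\subsubsection*{Writing the productions.}
The algorithm never writes out the labels. It keeps a list of productions,
initially $Z_0\to0$ and $Z_1\to1$, and stores each word either as $\eps$ or as a
nonterminal that derives it. To concatenate two stored words, it returns one of
them if the other is $\eps$. Otherwise the words are stored as nonterminals $A$
and $B$, and it adds a production $N\to AB$ with a fresh $N$. Thus the list is
always acyclic and in Chomsky normal form.

Each contraction takes one concatenation. Forming $U$, $V$, and $UV$ from
$u_0,\ldots,u_{j-1}$ takes at most $j$ more. The final list therefore has at most
$2+d+j\le k+2$ productions. Taking as axiom the nonterminal for $UV$, and then the
one for $V$, gives the two SLPs. Each of the $d+j\le k$ steps is found by searching
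the table of rules, so the running time is polynomial. This proves
Lemma~\ref{l:main}, and with it Theorem~\ref{th:ip}. \qed

\begin{example}
Consider the one-state generator with rules
\[
  q\bot\prints{1}qA\bot,\qquad
  qA\prints{\eps}qBC,\qquad
  qB\prints{0}q,\qquad
  qC\prints{1}qAA .
\]
One contraction turns the second rule into $qA\prints{0}qC$, and no other applies.
The modes are now $q\bot,qA,qC,qA,\ldots$, so the output is $1(01)^\omega$. The stack
grows without bound, which needs no separate treatment.
\end{example}

\section{Corollaries and discussion}
\label{s:disc}

\subsubsection*{Decision problems.}
The applications in~\cite[Section~4]{cm} use only the statement of the
translation theorem, so they carry over unchanged. For completeness we recall
how the upper bounds follow. The one outside result needed is that equality of
the words generated by two SLPs is decidable in polynomial time~\cite{pla}.

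\begin{corollary}[\cite{cm}]
For udpda, equivalence and compressed membership (whether $a^n\in L(\A)$, for $n$
in binary) are in $\mathbf P$, and inclusion is in $\mathbf{coNP}$.
\end{corollary}

\begin{proof}
Compute indicator pairs and, bottom-up, the length of $\str N$ for every
nonterminal $N$. For membership, reduce $n$ to a position in the preperiod or the
period, and descend the corresponding SLP to that position.

Two sequences $U_1V_1^\omega$ and $U_2V_2^\omega$ both have period $|V_1|\,|V_2|$ from
position $|U_1|+|U_2|$ on. So it suffices to compare their first
$\ell=|U_1|+|U_2|+|V_1|\,|V_2|$ bits, and $\ell$ has polynomially many binary digits.
To refute inclusion, guess a position below $\ell$ and test membership twice. To
decide equivalence, build SLPs for the two prefixes of length $\ell$, by repeated
squaring and truncation along one path of the derivation tree, and apply~\cite{pla}.
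\qed
\end{proof}

\subsubsection*{Longer transitions.}
The convention $|s|\le2$ was used only to bound the weight in
Lemma~\ref{l:print}. Suppose that a udpda has $m$ modes and that its transitions
write words of arbitrary length, with $w$ stack symbols in total. The idle loops
add at most $m$ symbols, so the generator has weight at most $2(m+w)$. The same
algorithm then returns an indicator pair of size at most $4(m+w)+4$, with no need
to split the transitions first.

\end{document}
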